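\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,top=3cm,left=2.5cm,right=2.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,dsfont}

\newcommand{\Bwf}{\mathcal{B}}
\newcommand{\Mwf}{\mathcal{M}}
\newcommand{\Nwf}{\mathcal{N}}
\newcommand{\afrak}{\mathfrak{a}}
\newcommand{\bfrak}{\mathfrak{b}}
\newcommand{\cfrak}{\mathfrak{c}}
\newcommand{\dfrak}{\mathfrak{d}}
\newcommand{\Cor}{\mathds{C}}
\newcommand{\Hor}{\mathds{H}}
\newcommand{\Por}{\mathds{P}}
\newcommand{\Qor}{\mathds{Q}}
\newcommand{\Sor}{\mathds{S}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\menos}{\smallsetminus}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tp}{tp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
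\newtheorem{question}[theorem]{Question}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Seven values in Cicho\'n's diagram by copying conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fischer, Friedman, Mej\'ia and
Montoya that Cicho\'n's diagram can be split into seven prescribed values
with $\bfrak=\afrak$. Their three-dimensional array of iterations is
replaced by one finite support iteration with a group acting on it, and the
preservation theorems by one lemma about disjoint copies of a condition.
The same argument gives nine values.
\end{abstract}
\maketitle

\section{Introduction}

This paper presents a way to control the cardinals in Cicho\'n's diagram by
symmetry. We build a single FS (finite support) iteration on which a
permutation group acts, and we compute each iterand in the intermediate
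model given by the Boolean values that a certain subgroup fixes. As an
application we obtain a new proof of the main theorem of~\cite{FFMM}, under
its original hypotheses. Throughout,
$\theta_0\leq\theta_1\leq\kappa\leq\mu\leq\nu$ are uncountable regular
cardinals and $\lambda\geq\nu$ is a cardinal.

\begin{thm}[Fischer, Friedman, Mej\'ia and Montoya]
If $\lambda^{<\theta_1}=\lambda$, then some ccc poset forces
$\add(\Nwf)=\theta_0$, $\cov(\Nwf)=\theta_1$, $\bfrak=\afrak=\kappa$,
$\non(\Mwf)=\cov(\Mwf)=\mu$, $\dfrak=\nu$ and $\non(\Nwf)=\cfrak=\lambda$.
\end{thm}

The original proof extends the matrix iterations of~\cite{BS,BF,Mej13} to
three dimensions. It needs complete embeddings between the iterations of
the array, and three preservation theories: goodness in the sense
of~\cite{JS,Br}, preservation of unbounded reals along coherent pairs of
iterations, and preservation of mad families as in~\cite{BF}.
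Mej\'ia~\cite{Mej19} later recast the construction as a coherent system
indexed by a power set, which allows $\dfrak$ to be singular and rests on
the same three theories. Ten values were obtained from large cardinals
in~\cite{GKS}, and in ZFC in~\cite{GKMS22} by intersecting a preparatory
forcing with elementary submodels. The main theorem of~\cite{GKMS22} takes
that preparatory forcing as input, makes further assumptions on cardinal
arithmetic, and does not concern $\afrak$.

Our proof uses none of these tools, and it has no book-keeping. The idea is
as follows. Every coordinate of the iteration comes with infinitely many
twins. Suppose that a condition $p$ forces a name $\dot f$ to bound a Cohen
real on which $\dot f$ does not depend. Permuting twins, we obtain copies
$p_0,p_1,\dots$ of $p$ that force the same $\dot f$ to bound different Cohen
reals. We give these Cohen reals different values at one place, and then
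put so many of the copies into the generic filter that $\dot f$ cannot bound
them all. This last step is Lemma~\ref{main}. It alone keeps $\add(\Nwf)$,
$\cov(\Nwf)$ and $\afrak$ small, and $\dfrak$ and $\non(\Nwf)$ large.

Several ingredients are borrowed. Indexing partial generics by a directed
set goes back to Hechler~\cite{Hec74}; see~\cite{BK} for the null ideal.
Making an iteration symmetric by using FS products as iterands, in order to
run an isomorphism-of-names argument, is done in~\cite{GKMS21} for splitting
families. Lemma~\ref{shapes} collects Kelley's intersection number
argument~\cite{Kel}, whose use in iterations goes back to~\cite{Kam}, and
Miller's compactness argument~\cite{Mil}. The induction in Lemma~\ref{main}
is modelled on the one for Fr\'echet-linked posets in~\cite{Mej19,BCM}. The
counting in Theorem~\ref{escape} is familiar from~\cite{JS,Br}, and the use
of intervals in Theorem~\ref{mad} comes from~\cite{BF}. What we have not
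found in the literature is the use of fixed-point models and copies in place
of a coherent system.

Section~\ref{SecIt} defines the iteration. Section~\ref{SecPres} proves the
lemma on copies and applies it to Cohen reals, and Section~\ref{SecMad}
applies it to a mad family. The cardinal characteristics are computed in
Section~\ref{SecMain}, and Section~\ref{SecQ} contains closing remarks. We
do not treat the further result of~\cite{FFMM} on $\Delta^1_3$ well-orders.

\medskip

We assume only basic forcing theory and the following textbook facts
(see~\cite{BJ,Bla}): the inequalities of Cicho\'n's diagram,
$\bfrak\leq\afrak$, the properties of the four posets listed below, and
Bartoszy\'nski's characterization of $\add(\Nwf)$ and $\cof(\Nwf)$. To state
the latter, call $\varphi:\omega\to[\omega]^{<\aleph_0}$ a \emph{slalom} if
$|\varphi(n)|\leq n$ for all $n$, and say that it \emph{localizes}
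$f\in\omega^\omega$ if $f(n)\in\varphi(n)$ for all but finitely many $n$.
Then $\add(\Nwf)$ is the least size of a subset of $\omega^\omega$ that no
single slalom localizes, and $\cof(\Nwf)$ is the least size of a set of
slaloms such that every $f$ is localized by one of them. The \emph{width} of
a function $\varphi:\omega\to[\omega]^{<\aleph_0}$ is $\sup_n|\varphi(n)|$.

\begin{definition}\label{posets}
We use four posets, and assign to each condition one of countably many
\emph{shapes}.
\begin{enumerate}[(1)]\setcounter{enumi}{-1}
\item $\Sor_0$ (localization) consists of the slaloms of finite width,
ordered by pointwise reverse inclusion. All conditions have the same shape.
\item $\Sor_1$ (random) consists of the closed subsets of $2^\omega$ of
positive measure, ordered by inclusion. The shape is the least integer
$m\geq1$ such that the measure is at least $1/m$.
\item $\Sor_2$ (Hechler) is $\omega^{<\omega}\times\omega^\omega$, where
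$(s',f')\leq(s,f)$ iff $s'\supseteq s$, $f'\geq f$ pointwise, and
$s'(i)\geq f(i)$ for $|s|\leq i<|s'|$. The shape of $(s,f)$ is $s$.
\item $\Sor_3$ (eventually different) consists of the pairs $(s,\varphi)$
with $s\in\omega^{<\omega}$ and $\varphi$ of finite width, where
$(s',\varphi')\leq(s,\varphi)$ iff $s'\supseteq s$,
$\varphi'(i)\supseteq\varphi(i)$ for all $i$, and $s'(i)\notin\varphi(i)$
for $|s|\leq i<|s'|$. The shape is $s$ together with the width of $\varphi$.
\end{enumerate}
\end{definition}

These posets are Borel and $\sigma$-linked. Over a model $M$ they add,
respectively, a slalom localizing every member of $\omega^\omega\cap M$, a
random real, a dominating real, and a real $e$ eventually different from
every member of $\omega^\omega\cap M$. The sequence of parities of $e$ is a
Cohen real over $M$.

All reals, including conditions in $\Sor_t$ and Borel codes, are coded by
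subsets of $\omega$. For a complete Boolean algebra $\Bwf$, we take a
\emph{$\Bwf$-name for a real} to be a function $\tau:\omega\to\Bwf$, which
names $\{n:\tau(n)\in\dot G\}$. An automorphism $g$ of $\Bwf$ sends $\tau$
to $g\circ\tau$.

\section{A symmetric FS iteration}\label{SecIt}

Assume $\lambda^{<\theta_1}=\lambda$, and write $\theta_2=\kappa$. Let
\[
 I_0=[\lambda]^{<\theta_0},\qquad I_1=[\lambda]^{<\theta_1},\qquad
 I_2=\kappa\times\nu,
\]
the first two ordered by inclusion and the third coordinatewise.

\begin{definition}
For $t\leq3$ let $J_t=\prod_{t\leq i<3}I_i$, so $J_3=\{\emptyset\}$. We
identify $J_2$ with $\kappa\times\nu$. A member $a$ of $J_t$ is a
\emph{label of type} $\tp(a)=t$, and $L$ is the set of all labels. For
$a,b\in L$, write
\[
 a\sqsubseteq b\quad\text{iff}\quad a(i)\leq b(i)\text{ in }I_i
 \text{ for all }i\in\dom a\cap\dom b.
\]
The members of $X=L\times\omega$ are called \emph{sites}; the site $(a,j)$
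has label $a$ and type $\tp(a)$. Let $\Gamma$ be the group of permutations
of $X$ that preserve labels. For $b\in L$, let $\Gamma_b$ be the subgroup of
those that fix every site $(a,j)$ with $a\sqsubseteq b$.
\end{definition}

On $J_t$ the relation $\sqsubseteq$ is the product order, which is
${<}\theta_t$-directed for $t<3$. Each $\Gamma_b$ is normal in $\Gamma$,
being the kernel of the restriction to an invariant set, and
$\Gamma_\emptyset$ is trivial. Moreover,
\begin{equation}\label{mono}
 \text{if $a\sqsubseteq b$ and $\tp(a)\leq\tp(b)$, then
 $\Gamma_b\subseteq\Gamma_a$.}
\end{equation}
Indeed, in this case $\dom b\subseteq\dom a$, so $a'\sqsubseteq a$ implies
$a'\sqsubseteq b$.

The first step of the iteration adds Cohen reals and, by Hechler's
poset~\cite{Hec72}, an almost disjoint family.

\begin{definition}
Let $\Cor$ be the set of finite partial functions from $X$ to
$\omega^{<\omega}$, ordered by coordinatewise extension. Let
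$Z=(\kappa\times\{0\})\times\omega\subseteq J_2\times\omega$. The poset
$\Hor$ consists of the pairs $(n,h)$ where $n<\omega$ (the \emph{height})
and $h$ is a finite partial function from $Z$ to $\mathcal P(n)$. Put
$(n',h')\leq(n,h)$ iff $n'\geq n$, $\dom h'\supseteq\dom h$,
$h'(z)\cap n=h(z)$ for $z\in\dom h$, and the sets $h'(z)\menos n$ for
$z\in\dom h$ are pairwise disjoint. Let $\Por_0=\Hor\times\Cor$.
\end{definition}

By the $\Delta$-system lemma, $\Por_0$ is ccc. It adds Cohen reals
$c_x\in\omega^\omega$ for $x\in X$, and infinite, pairwise almost disjoint
sets $A_z\subseteq\omega$ for $z\in Z$, where $A_z$ is the union of the sets
$h(z)$ in the generic filter. An element $g\in\Gamma$ acts on $\Por_0$ by
moving the entries at $x$ to $gx$. It sends $\dot c_x$ to $\dot c_{gx}$ and
$\dot A_z$ to $\dot A_{gz}$.

\begin{definition}\label{iteration}
By recursion on $\xi\leq\mu$ we define a poset $\Por_\xi$ and an action of
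$\Gamma$ on it. Given these, let $\Bwf_\xi$ be the Boolean completion of
$\Por_\xi$, with the induced action, and for $a\in L$ let
\[
 \Bwf_{\xi,a}=\{v\in\Bwf_\xi: gv=v\text{ for all }g\in\Gamma_a\}.
\]
A condition $p\in\Por_\xi$ consists of a \emph{base} $p\rest0\in\Por_0$ and
a finite partial function on $\xi\times X$, also written $p$. If
$(\eta,x)\in\dom p$ and $x$ has label $a$, we require $p(\eta,x)$ to be a
$\Bwf_{\eta,a}$-name for a member of $\Sor_{\tp(a)}$. The restriction
$p\rest\eta$ keeps the base and the entries in $\eta\times X$. Put $q\leq p$
iff $q\rest0\leq p\rest0$, $\dom q\supseteq\dom p$, and
$q\rest\eta\Vdash q(\eta,x)\leq p(\eta,x)$ for all $(\eta,x)\in\dom p$. The
action is given by
\[
 (gp)\rest0=g(p\rest0),\qquad (gp)(\eta,gx)=g\circ p(\eta,x).
\]
\end{definition}

This recursion makes sense. The set $\Bwf_{\eta,a}$ is a complete subalgebra
of $\Bwf_\eta$, since automorphisms preserve complements and arbitrary
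joins. Every $g\in\Gamma$ maps it onto itself, since $\Gamma_a$ is normal.
So $gp$ is a condition, and $g$ preserves the order by the symmetry lemma
for forcing.

Let $\Por=\Por_\mu$. For $\Por$-generic $G$, write $V_\xi=V[G\cap\Bwf_\xi]$
and $V_{\xi,a}=V[G\cap\Bwf_{\xi,a}]$; note that $V_{\xi,\emptyset}=V_\xi$.
Then $\Por_{\xi+1}$ is dense in $\Por_\xi*\dot\Qor_\xi$, where $\Qor_\xi$ is
the FS product
\[
 \Qor_\xi=\prod_{(a,j)\in X}\Sor_{\tp(a)}^{V_{\xi,a}},
\]
and direct limits are taken at limit stages. Each factor is $\sigma$-linked,
so $\Qor_\xi$ is ccc. Thus $\Por$ is an FS iteration of ccc posets. We
regard $\Bwf_\eta$ as a complete subalgebra of $\Bwf_\xi$ for $\eta<\xi$;
the actions agree. As $|X|\leq\lambda=\lambda^{\aleph_0}$, induction gives
$|\Bwf_\xi|\leq\lambda$ for all $\xi\leq\mu$.

We say that $p$ \emph{mentions} the site $x$ if its base has an entry at $x$
or $(\eta,x)\in\dom p$ for some $\eta$. A condition mentions only finitely
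many sites.

\begin{lemma}\label{support}
Let $t<3$. Every $\Bwf_\mu$-name for a real is a $\Bwf_{\xi,b}$-name for
some $\xi<\mu$ and $b\in J_t$. In $V_\mu$, every set of fewer than
$\theta_t$ reals is contained in one such $V_{\xi,b}$.
\end{lemma}

\begin{proof}
By \eqref{mono}, the algebras $\Bwf_{\xi,b}$ increase with
$(\xi,b)\in\mu\times J_t$, and this order is ${<}\theta_t$-directed. Also
$\Bwf_\mu=\bigcup_{\xi<\mu}\Bwf_\xi$ by the ccc. So it suffices to show, by
induction on $\xi$, that each element of $\Bwf_\xi$ is fixed by $\Gamma_b$
for some $b\in J_t$. As it is a join of countably many conditions, we need
only consider a condition $p\in\Por_\xi$. By directedness and the induction
hypothesis, there is $b\in J_t$ such that $a\sqsubseteq b$ for the label $a$
of every site mentioned by $p$, and such that $\Gamma_b$ fixes the countably
many values of the names $p(\eta,x)$. Then $\Gamma_b$ fixes $p$.
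\end{proof}

Call $p$ \emph{determined} if $p\rest\eta$ decides the shape of $p(\eta,x)$
for all $(\eta,x)\in\dom p$. Determined conditions are dense in every
$\Por_\xi$, by induction on $\xi$: given $p\in\Por_{\xi+1}$, extend
$p\rest\xi$ to decide the finitely many shapes at stage $\xi$, and then
extend it to a determined condition in $\Por_\xi$.

\section{Copies of a condition and preservation of Cohen reals}
\label{SecPres}

\begin{lemma}\label{shapes}
Let $u_k$, for $k\in W\subseteq\omega$, be conditions in $\Sor_i$ of the
same shape.
\begin{enumerate}[(a)]
\item If $i=1$, the shape is $m$ and $W$ is finite, then there is
$W'\subseteq W$ with $|W'|\geq|W|/m$ such that $\{u_k:k\in W'\}$ has a lower
bound.
\item If $i\in\{2,3\}$ and $W$ is finite, then $\{u_k:k\in W\}$ has a lower
bound.
\item If $i=3$ and $W$ is infinite, then there are an infinite
$W'\subseteq W$ and $u\in\Sor_3$ such that every extension of $u$ is
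compatible with $u_k$ for all but finitely many $k\in W'$.
\end{enumerate}
In (a) and (b), the lower bound can be found in any transitive model of ZFC
containing the $u_k$.
\end{lemma}

\begin{proof}
(a) The sum of the characteristic functions of the $u_k$ has integral at
least $|W|/m$, so it is at least $|W|/m$ on a set of positive measure. As
$W$ has finitely many subsets, $\bigcap_{k\in W'}u_k$ has positive measure
for some $W'$ of the required size.

(b) Keep the common stem, and take the pointwise maximum or union of the
second coordinates.

(c) Write $u_k=(s,\varphi_k)$ and view $\varphi_k$ as a point of the compact
space $2^{\omega\times\omega}$. Choose an infinite $W'\subseteq W$ along
which the $\varphi_k$ converge, say to $\varphi$. The width of $\varphi$ is
at most the common width of the $\varphi_k$, so $u=(s,\varphi)\in\Sor_3$. If
$(s',\psi)\leq u$, then for all but finitely many $k\in W'$ we have
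$s'(l)\notin\varphi_k(l)$ whenever $|s|\leq l<|s'|$. For such $k$, the
condition $(s',\psi\cup\varphi_k)$, with the union taken pointwise, extends
both $(s',\psi)$ and $u_k$.
\end{proof}

\begin{definition}\label{copies}
Let $t<3$, $b\in J_t$, and let $p\in\Por$ be determined. A site $(a,j)$ is
\emph{low} if $a\sqsubseteq b$, and \emph{high} otherwise. Fix $N<\omega$
such that all sites mentioned by $p$ lie in $L\times N$. For $k<\omega$, let
$g_k\in\Gamma_b$ exchange $(a,j)$ with $(a,kN+j)$ whenever
$a\not\sqsubseteq b$ and $j<N$, and fix all other sites. The
\emph{copies of $p$ over $b$} are the conditions $p_k=g_kp$.
\end{definition}

All copies mention the same low sites, and no high site is mentioned by two
of them. Their bases have the same height and agree on the low sites. Let
$r^*$ be this common part, that is, $p\rest0$ with its entries at high sites
deleted. The definition of $\Por_0$ gives at once:
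\begin{enumerate}[(B1)]
\item Finitely many of the bases $p_k\rest0$ have a common extension,
obtained by taking the union of their entries.
\item If $r\leq r^*$ in $\Por_0$, then for all but finitely many $k$, the
condition $r$ mentions no high site mentioned by $p_k$. For such $k$, adding
to $r$ the high entries of $p_k\rest0$ gives a common extension of $r$ and
$p_k\rest0$.
\end{enumerate}

The next lemma passes from the bases to the whole conditions.

\begin{lemma}\label{main}
In the setting of Definition~\ref{copies} there is $\varepsilon>0$, with
$\varepsilon=1$ if $t\geq1$, such that the following holds. Let
$r\in\Por_0$ and let $\dot W$ be a $\Por_0$-name. Suppose $r$ forces that
$\dot W\subseteq\{k:p_k\rest0\in\dot G\}$, and that $\dot W$ is finite if
$t<2$ and infinite if $t=2$. Then some $q\in\Por$ with $q\rest0\leq r$
forces
\[
 |\{k\in\dot W:p_k\in\dot G\}|\geq\varepsilon\,|\dot W|.
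\]
\end{lemma}

\begin{proof}
For $\xi<\mu$ let $R_\xi$ be the set of low sites $x$ with
$(\xi,x)\in\dom p$. If $t=0$, let $\varepsilon_\xi$ be the product of the
numbers $1/m$, where $m$ is the shape decided for $p(\xi,x)$ and $x$ ranges
over the sites of type $1$ in $R_\xi$. If $t\geq1$, let $\varepsilon_\xi=1$.
Put $\varepsilon=\prod_\xi\varepsilon_\xi$; only finitely many factors
differ from $1$.

Let $W_\xi=\{k\in W:p_k\rest\xi\in G\}$, so $r$ forces $W_0=W$. This set
changes only in passing from $\xi$ to $\xi+1$, for the finitely many stages
$\xi$ that occur in $\dom p$. We build $q$ by extending $r$ at these stages
in increasing order. It is therefore enough to prove the following in
$V_\xi$: if $W_\xi$ is finite (for $t<2$) or infinite (for $t=2$), then some
$u\in\Qor_\xi$ forces $|W_{\xi+1}|\geq\varepsilon_\xi|W_\xi|$.

Work in $V_\xi$. For $k\in W_\xi$, let $u_k\in\Qor_\xi$ be the value of the
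part of $p_k$ at stage $\xi$. Thus $k\in W_{\xi+1}$ iff $u_k$ is in the
generic filter for $\Qor_\xi$. The domains of the $u_k$ contain $R_\xi$ and
are pairwise disjoint outside it. Let $x\in R_\xi$ have label $a$, and
recall that $p_k(\xi,x)=g_k\circ p(\xi,x)$.
\begin{enumerate}[(i)]
\item If $\tp(a)\leq t$, then \emph{$u_k(x)$ does not depend on $k$}.
Indeed, $g_k\in\Gamma_b\subseteq\Gamma_a$ by \eqref{mono}, so $g_k$ fixes
the $\Bwf_{\xi,a}$-name $p(\xi,x)$.
\item If $\tp(a)>t$, then \emph{the shape of $u_k(x)$ does not depend on
$k$}. Indeed, $p_k\rest\xi\in G$ forces $p_k(\xi,x)$ to have the shape that
$p\rest\xi$ decides for $p(\xi,x)$.
\end{enumerate}

Suppose $t<2$. If $t=0$, thin out $W_\xi$ by applying Lemma~\ref{shapes}(a)
at each site of type $1$ in $R_\xi$ in turn; if $t=1$, do not thin it out.
This leaves a set $W'$ with $|W'|\geq\varepsilon_\xi|W_\xi|$. By the choice
of $W'$, by (i) and (ii), and by Lemma~\ref{shapes}(b), for every
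$x\in R_\xi$ the conditions $u_k(x)$, $k\in W'$, have a lower bound in the
factor of $\Qor_\xi$ at $x$. Outside $R_\xi$ their domains are disjoint. So
the $u_k$, $k\in W'$, have a lower bound $u$, which is as required.

Suppose $t=2$. At the sites $x\in R_\xi$ of type at most $2$, let $u(x)$ be
the common value of the $u_k(x)$. At the sites of type $3$ in $R_\xi$ the
factor is the full poset $\Sor_3^{V_\xi}$. Applying Lemma~\ref{shapes}(c) at
each of them in turn, we define $u(x)$ there and obtain an infinite
$W'\subseteq W_\xi$ that works for all of them. Let $u'\leq u$. For all but
finitely many $k\in W'$, the conditions $u'$ and $u_k$ are compatible at
every site of $R_\xi$, and their domains do not meet outside $R_\xi$. So
they are compatible. By density, $u$ forces that $W_{\xi+1}$ is infinite.
\end{proof}

For $a\in L$ write $c_a=c_{(a,0)}$.

\begin{theorem}\label{escape}
Let $t<3$ and $a,b\in J_t$ with $a\not\sqsubseteq b$. Let
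$\varphi\in V_{\mu,b}$ be a function from $\omega$ to $\mathcal P(\omega)$
such that, for all $n$,
\[
 \begin{cases}
 |\varphi(n)|\leq n&\text{if }t=0,\\
 \{0,\dots,2^n-1\}\not\subseteq\varphi(n)&\text{if }t=1,\\
 \varphi(n)\text{ is finite}&\text{if }t=2.
 \end{cases}
\]
Then $c_a(n)\notin\varphi(n)$ for infinitely many $n$.
\end{theorem}

\begin{proof}
Take a $\Bwf_{\mu,b}$-name $\dot\varphi$ that is forced to satisfy the
hypothesis, and put $x=(a,0)$, a high site. If the conclusion fails, some
$p$ forces $\dot c_x(i)\in\dot\varphi(i)$ for all $i\geq n$. Extending $p$
and increasing $n$, we may assume that $p$ is determined and that its
$\Cor$-entry at $x$ has length exactly $n$. Let $p_k$ be the copies of $p$
over $b$, and $x_k=g_kx$. As $g_k$ fixes $\dot\varphi$,
\[
 p_k\Vdash\dot c_{x_k}(n)\in\dot\varphi(n),
\]
while $p_k$ has an entry of length $n$ at $x_k$, which leaves
$\dot c_{x_k}(n)$ free. Let $\varepsilon$ be as in Lemma~\ref{main}.

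If $t=0$, choose an integer $K>n/\varepsilon$; if $t=1$, let $K=2^n$. By
(B1), some $r\in\Por_0$ extends $p_k\rest0$ and forces $\dot c_{x_k}(n)=k$
for all $k<K$. Lemma~\ref{main}, applied with $W=\{0,\dots,K-1\}$, gives a
condition forcing that at least $\varepsilon K$ numbers below $K$ belong to
$\dot\varphi(n)$. In both cases this contradicts the hypothesis.

If $t=2$, let $\dot W$ name the set of $k$ such that $p_k\rest0\in G$ and
$c_{x_k}(n)=k$. By (B2) and density, $r^*$ forces that $\dot W$ is infinite.
Lemma~\ref{main} gives a condition forcing that $\dot\varphi(n)$ is
infinite, again a contradiction.
\end{proof}

\section{Preservation of the mad family}\label{SecMad}

\begin{theorem}\label{mad}
$\Por$ forces that $\{\dot A_z:z\in Z\}$ is a mad family.
\end{theorem}

\begin{proof}
Suppose $p$ forces that $\dot y\subseteq\omega$ is infinite and almost
disjoint from every $\dot A_z$. By Lemma~\ref{support}, $\dot y$ is a
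$\Bwf_{\mu,b}$-name for some $b=(\alpha,\beta)\in J_2$. The site
$z^*=((\alpha+1,0),0)\in Z$ is high. Extending $p$, we may assume that it is
determined, that its $\Hor$-part $(n,h)$ has $z^*\in\dom h$, and that
$p\Vdash\dot y\cap\dot A_{z^*}\subseteq n$. Let $p_k$ be the copies of $p$
over $b$, let $z_k=g_kz^*$, and let $F$ be the set of low sites in $\dom h$.
Each $p_k$ forces that $\dot y$ is infinite and almost disjoint from every
$\dot A_z$, and that $\dot y\cap\dot A_{z_k}\subseteq n$.

Let $\dot W$ name the set of $k$ such that
\[
 p_k\rest0\in G\quad\text{and}\quad
 [n,k)\subseteq A_{z_k}\cup\bigcup_{z\in F}A_z.
\]
We check that $r^*$ forces $\dot W$ to be infinite. Let $r\leq r^*$ have
$\Hor$-part $(n',h')$, and take any sufficiently large $k\geq n'$. Add to
$r$ the high entries of $p_k\rest0$ as in (B2), raise the height to $k$, and
enlarge the $\Hor$-entry at $z_k$ by the set
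$[n,k)\menos\bigcup_{z\in F}h'(z)$. The result extends $r$, whose entries
are unchanged. It also extends $p_k\rest0$: above $n$, the sets $h'(z)$ for
$z\in F$ are pairwise disjoint, the new entry at $z_k$ avoids them, and the
other high entries of $p_k\rest0$ have no elements. This condition forces
$k\in\dot W$.

By Lemma~\ref{main} with $t=2$, there is a generic $G$ such that $p_k\in G$
for infinitely many $k\in W$. For each such $k$ we have
$y\cap[n,k)\subseteq\bigcup_{z\in F}A_z$. Hence
$y\menos n\subseteq\bigcup_{z\in F}A_z$. This is impossible, because $F$ is
finite and $y$ is infinite and almost disjoint from every $A_z$.
\end{proof}

\section{Consistency results on Cicho\'n's diagram}\label{SecMain}

\begin{theorem}\label{seven}
If $\lambda^{<\theta_1}=\lambda$, then the ccc poset $\Por$ forces
$\add(\Nwf)=\theta_0$, $\cov(\Nwf)=\theta_1$, $\bfrak=\afrak=\kappa$,
$\non(\Mwf)=\cov(\Mwf)=\mu$, $\dfrak=\nu$ and $\non(\Nwf)=\cfrak=\lambda$.
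\end{theorem}

\begin{proof}
For $\xi<\mu$ and $b\in L$, let $e_{\xi,b}$ be the real added by $\Qor_\xi$
at the site $(b,0)$. It is $\Sor_{\tp(b)}$-generic over $V_{\xi,b}$. For
$t<2$, fix in $V$ an unbounded set $U_t\subseteq J_t$ of size $\theta_t$,
for instance one whose $I_t$-coordinates run through the singletons
$\{\alpha\}$, $\alpha<\theta_t$.

Given a set of reals in $V_\mu$, we can choose in $V$ a list of names for
its members, and then a label in $J_t$ for each name by Lemma~\ref{support}.
If the set is smaller than the cofinality of $J_t$ in $V$, these labels are
not cofinal. Therefore:
\begin{quote}
$(*)$ For any set $Y$ of fewer than $\cof(J_t)^V$ reals there is $a\in J_t$
such that each member of $Y$ lies in $V_{\mu,b}$ for some $b\in J_t$ with
$a\not\sqsubseteq b$.
\end{quote}
Note that $\cof(J_2)=\nu$. Also $\cof(J_1)\geq\lambda$, because fewer than
$\lambda$ sets of size ${<}\theta_1$ cannot cover $\lambda$ (if
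$\lambda=\theta_1$, use regularity). We now work in $V_\mu$.

\smallskip
\underline{$\add(\Nwf)=\theta_0$}. By Lemma~\ref{support}, any fewer than
$\theta_0$ members of $\omega^\omega$ lie in some $V_{\xi,b}$ with
$b\in J_0$, so the slalom $e_{\xi,b}$ localizes them. Conversely, any slalom
lies in some $V_{\mu,b}$ with $b\in J_0$. By Theorem~\ref{escape} it does
not localize $c_a$ when $a\in U_0$ and $a\not\sqsubseteq b$. So no slalom
localizes all of $\{c_a:a\in U_0\}$.

\smallskip
\underline{$\cov(\Nwf)=\theta_1$}. Any fewer than $\theta_1$ Borel null sets
are coded in some $V_{\xi,b}$ with $b\in J_1$, and the random real
$e_{\xi,b}$ avoids them. Conversely, for $y\in2^\omega$ put
$\hat y(n)=\sum_{i<n}y(i)2^i$, a number below $2^n$. For $a\in J_1$ let
\[
 N_a=\{y\in2^\omega:\hat y(n)=c_a(n)\text{ for infinitely many }n\}.
\]
This set is null, since the $n$-th equation holds with probability at most
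$2^{-n}$. Theorem~\ref{escape}, applied to
$\varphi(n)=\omega\menos\{\hat y(n)\}$, shows that
\begin{equation}\label{null}
 2^\omega\cap V_{\mu,b}\subseteq N_a\quad\text{whenever $a,b\in J_1$ and
 $a\not\sqsubseteq b$.}
\end{equation}
Hence the sets $N_a$, $a\in U_1$, cover $2^\omega$.

\smallskip
\underline{$\non(\Nwf)=\cfrak=\lambda$}. By $(*)$ and \eqref{null}, every
subset of $2^\omega$ of size ${<}\lambda$ is contained in some $N_a$. So
$\non(\Nwf)\geq\lambda$. On the other hand $\cfrak\leq\lambda$, as $V$
contains at most $\lambda^{\aleph_0}=\lambda$ many $\Bwf_\mu$-names for
reals.

\smallskip
\underline{$\bfrak=\afrak=\kappa$}. Any fewer than $\kappa$ members of
$\omega^\omega$ lie in some $V_{\xi,b}$ with $b\in J_2$, and $e_{\xi,b}$
dominates them. With Theorem~\ref{mad} this gives
$\kappa\leq\bfrak\leq\afrak\leq|Z|=\kappa$.

\smallskip
\underline{$\dfrak=\nu$}. The family $\{e_{\xi,b}:\xi<\mu,\ b\in J_2\}$ is
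dominating and has size at most $\nu$. Conversely, given fewer than $\nu$
functions $f\in\omega^\omega$, take $a\in J_2$ as in $(*)$. By
Theorem~\ref{escape} with $\varphi(n)=\{0,\dots,f(n)\}$, none of them
dominates $c_a$.

\smallskip
\underline{$\non(\Mwf)=\cov(\Mwf)=\mu$}. By the ccc and the regularity of
$\mu$, any fewer than $\mu$ reals lie in some $V_\xi$ with $\xi<\mu$. The
reals eventually different from $e_{\xi,\emptyset}$ form a meager set
containing $\omega^\omega\cap V_\xi$. Thus $\non(\Mwf)\geq\mu$ and
$\cov(\Mwf)\leq\mu$. The parities of $e_{\xi,\emptyset}$ form a Cohen real
over $V_\xi$. These $\mu$ Cohen reals form a non-meager set, and any fewer
than $\mu$ Borel meager sets all miss one of them. Thus $\non(\Mwf)\leq\mu$
and $\cov(\Mwf)\geq\mu$.
\end{proof}

Changing $I_0$ and $I_1$ separates two more cardinals.

\begin{theorem}\label{nine}
Suppose that $\nu\leq\lambda_1\leq\lambda_0\leq\lambda=\lambda^{\aleph_0}$,
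with $\lambda_1$ and $\lambda_0$ regular. Then some ccc poset forces
$\add(\Nwf)=\theta_0$, $\cov(\Nwf)=\theta_1$, $\bfrak=\afrak=\kappa$,
$\non(\Mwf)=\cov(\Mwf)=\mu$, $\dfrak=\nu$, $\non(\Nwf)=\lambda_1$,
$\cof(\Nwf)=\lambda_0$ and $\cfrak=\lambda$.
\end{theorem}

\begin{proof}
First add $\lambda$ Cohen reals, so that $\cfrak=\lambda$. Over this model
force with $\Por$, defined from $I_t=\theta_t\times\lambda_t$ for $t<2$.
Sections~\ref{SecIt}--\ref{SecMad} apply unchanged, since all they use about
these orders is that $I_t$ is ${<}\theta_t$-directed and that
$|I_t|\leq\lambda=\lambda^{\aleph_0}$. For $t<2$, the order $J_t$ has size
and cofinality $\lambda_t$, and it has an unbounded subset of size
$\theta_t$. So the previous proof gives $\non(\Nwf)\geq\lambda_1$ and all
the stated values other than those of $\non(\Nwf)$ and $\cof(\Nwf)$. By
$(*)$ and Theorem~\ref{escape} with $t=0$, also $\cof(\Nwf)\geq\lambda_0$.
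Finally, by Lemma~\ref{support}, the reals $e_{\xi,b}$ for $\xi<\mu$ and
$b\in J_1$ form a non-null set, and every member of $\omega^\omega$ is
localized by one of the slaloms $e_{\xi,b}$ for $\xi<\mu$ and $b\in J_0$.
Hence $\non(\Nwf)\leq\lambda_1$ and $\cof(\Nwf)\leq\lambda_0$.
\end{proof}

\section{Discussion and questions}\label{SecQ}

Theorem~\ref{nine} includes the consistency of
$\cov(\Mwf)<\dfrak<\non(\Nwf)<\cof(\Nwf)$. This was asked
in~\cite{Mej13,FFMM} and is known from~\cite{GKS,GKMS22}. The obstacle
reported in~\cite[Section 7]{FFMM} is that generics which are restricted in
one direction and full in another destroy the complete embeddings of a
coherent system. Our Hechler reals are of this kind: they are restricted in
the direction of $I_2$ and unrestricted in those of $I_0$ and $I_1$. The
obstacle does not arise here, because the fixed points of a group of
automorphisms always form a complete subalgebra.

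The iteration does force $\non(\Mwf)=\cov(\Mwf)$. To separate these two
cardinals one would like to restrict $\Sor_3$ as well, by a fourth directed
order. The case $t=2$ of Lemma~\ref{main} then needs a new idea. The limit
in Lemma~\ref{shapes}(c) depends on $W_\xi$, so there is no evident reason
for it to lie in the restricted model.

\begin{question}
Can the construction be modified to force ten different values in
Cicho\'n's diagram directly?
\end{question}

{\small
\begin{thebibliography}{GKMS22}

\bibitem[BJ95]{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the
Structure of the Real Line}, A K Peters, 1995.

\bibitem[Bla10]{Bla} A. Blass, Combinatorial cardinal characteristics of the
continuum, in \emph{Handbook of Set Theory}, Springer, 2010, 395--489.

\bibitem[BS89]{BS} A. Blass and S. Shelah, Ultrafilters with small
generating sets, \emph{Israel J. Math.} 65 (1989), 259--271.

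\bibitem[Bre91]{Br} J. Brendle, Larger cardinals in Cicho\'n's diagram,
\emph{J. Symb. Logic} 56 (1991), 795--810.

\bibitem[BCM21]{BCM} J. Brendle, M. A. Cardona and D. A. Mej\'ia,
Filter-linkedness and its effect on preservation of cardinal
characteristics, \emph{Ann. Pure Appl. Logic} 172 (2021); arXiv:1809.05004.

\bibitem[BF11]{BF} J. Brendle and V. Fischer, Mad families, splitting
families and large continuum, \emph{J. Symb. Logic} 76 (2011), 198--208.

\bibitem[BK04]{BK} M. R. Burke and M. Kada, Hechler's theorem for the null
ideal, \emph{Arch. Math. Logic} 43 (2004), 703--722.

\bibitem[FFMM18]{FFMM} V. Fischer, S. D. Friedman, D. A. Mej\'ia and
D. C. Montoya, Coherent systems of finite support iterations,
\emph{J. Symb. Logic} 83 (2018), 208--236; arXiv:1609.05433.

\bibitem[GKMS21]{GKMS21} M. Goldstern, J. Kellner, D. A. Mej\'ia and
S. Shelah, Preservation of splitting families and cardinal characteristics
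of the continuum, \emph{Israel J. Math.} 246 (2021); arXiv:2007.13500.

\bibitem[GKMS22]{GKMS22} M. Goldstern, J. Kellner, D. A. Mej\'ia and
S. Shelah, Cicho\'n's maximum without large cardinals,
\emph{J. Eur. Math. Soc.} 24 (2022), 3951--3967.

\bibitem[GKS19]{GKS} M. Goldstern, J. Kellner and S. Shelah, Cicho\'n's
maximum, \emph{Ann. of Math.} 190 (2019), 113--143.

\bibitem[Hec72]{Hec72} S. H. Hechler, Short complete nested sequences in
$\beta N\setminus N$ and small maximal almost-disjoint families,
\emph{General Topology Appl.} 2 (1972), 139--149.

\bibitem[Hec74]{Hec74} S. H. Hechler, On the existence of certain cofinal
subsets of ${}^\omega\omega$, in \emph{Axiomatic Set Theory}, Proc. Sympos.
Pure Math. XIII, Part II, Amer. Math. Soc., 1974, 155--173.

\bibitem[JS90]{JS} H. Judah and S. Shelah, The Kunen--Miller chart (Lebesgue
measure, the Baire property, Laver reals and preservation theorems for
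forcing), \emph{J. Symb. Logic} 55 (1990), 909--927.

\bibitem[Kam89]{Kam} A. Kamburelis, Iterations of Boolean algebras with
measure, \emph{Arch. Math. Logic} 29 (1989), 21--28.

\bibitem[Kel59]{Kel} J. L. Kelley, Measures on Boolean algebras,
\emph{Pacific J. Math.} 9 (1959), 1165--1177.

\bibitem[Mej13]{Mej13} D. A. Mej\'ia, Matrix iterations and Cichon's
diagram, \emph{Arch. Math. Logic} 52 (2013), 261--278.

\bibitem[Mej19]{Mej19} D. A. Mej\'ia, Matrix iterations with vertical
support restrictions, in \emph{Proceedings of the 14th and 15th Asian Logic
Conferences}, World Scientific, 2019; arXiv:1803.05102.

\bibitem[Mil81]{Mil} A. W. Miller, Some properties of measure and category,
\emph{Trans. Amer. Math. Soc.} 266 (1981), 93--114.

\end{thebibliography}
}
\end{document}
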